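\documentclass[preprint,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\newcommand{\acp}{{\cal A}_{CP}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\sla}[1]{{#1}\!\!\!/}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ho}{\hat\omega}
\newcommand{\he}{\hat\eta}

\title{A missing leading-order strong phase in spectator scattering and the $K\pi$ puzzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the absorptive part of the leading-order spectator diagrams in
$B\to K\pi$ decays at first order in $1/m_B$, keeping all components of the
spectator momentum and arbitrary two-parton wave functions for the recoiling meson.
We find that
(a) there are two cuts of the same order, of which the usual perturbative QCD (pQCD)
kernel contains one and QCD factorization contains neither;
(b) the new cut has a positive kernel, so for non-negative wave functions its sign
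is fixed, and for equal distribution amplitudes it at least doubles the known
absorptive part;
(c) the imaginary part of the endpoint parameter $X_H$, so far varied or fitted, is
calculable at this order and tends to $-2\pi$ in the collinear limit;
(d) with the width of the wave function fixed by the $B\to K,\pi$ form factors, the
two cuts raise $\acp(K^+\pi^0)-\acp(K^+\pi^-)$ from $2\%$ to an estimated
$(9\pm4)\%$, against the measured $(11.0\pm1.2)\%$.
\end{abstract}

\maketitle

\section{Introduction}

The direct CP asymmetries of $B^+\to K^+\pi^0$ and $B^0\to K^+\pi^-$ differ by
\cite{pdg,fang}
\begin{equation}
\Delta\acp\equiv\acp(K^+\pi^0)-\acp(K^+\pi^-)=(11.0\pm1.2)\% .
\end{equation}
In the standard model this ``$K\pi$ puzzle'' calls for a color-suppressed tree
amplitude $C$ with a large negative phase relative to the color-allowed tree $T$.
Flavor-symmetry fits can accommodate the data \cite{fang}. The difficulty is to
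calculate the phase.

In Ref.~\cite{bai}, Bai {\it et al.} extended the pQCD analysis of Ref.~\cite{lms}
to all next-to-leading order (NLO) corrections then known and obtained
$\acp(K^+\pi^-)=(-6.5\pm3.1)\%$ and $\acp(K^+\pi^0)=(2.2\pm2.0)\%$. They took the
leading-order (LO) spectator amplitude in its standard form and argued that
corrections to it are negligible. The pQCD calculation has since been updated in
Ref.~\cite{chai}. In QCD factorization (QCDF) \cite{bbns,bn}, the
next-to-next-to-leading order (NNLO) analysis gives
$\Delta\acp=(2.1^{+2.8}_{-4.6})\%$ \cite{bbhl}. Additional spectator phases have
been introduced as parameters, either through the endpoint-divergent integral $X_H$
of QCDF \cite{bbns,chang14} or through Glauber factors in pQCD \cite{glauber}.
Regulating $X_H$ with an infrared-finite gluon propagator leaves it real
\cite{chang08}.

In this paper we show that a strong phase is missing already at LO. The pQCD
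kernel drops one light-cone component of the spectator momentum, and the QCDF quark
propagator drops both. With the full momentum, the internal quark goes on shell in
two regions. We derive their contributions in Eqs.~(\ref{eq:main})--(\ref{eq:kbar}).
To our knowledge the second one, which is the larger, has not been calculated before.

Several earlier ideas are close to ours. L\"u, Shen, Wang and Wang obtained the
phase of the annihilation parameter $X_A$ by keeping one component of the spectator
momentum \cite{lsww}. Their pole is the analogue of our first cut. Li and Mishima
noted that the quark propagator in the spectator diagrams has an eikonal pole whose
leading terms cancel between the two diagrams \cite{glauber}. Our second cut is the
residue that survives this cancellation. Its mechanism is the one-gluon final-state
interaction known from single-spin asymmetries \cite{ssa}. The coupling of a soft
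gluon to an emitted meson was studied for $B\to D\pi$ in Ref.~\cite{bbns00}.

Sec.~II contains the derivation. Sec.~III gives the numerical estimate, its
limitations and a summary.

\section{Decay amplitudes with the full spectator momentum}

We consider $\bar B\to M_2M_3$, where $M_2$ is emitted with momentum $q$ and $M_3$
takes the spectator antiquark and has momentum $p$. We write $m=m_B$,
$p^2=q^2=0$ and $v=(p+q)/m$. For any vector $r$ we define $r^+=2q\cdot r/m$ and
$r^-=2p\cdot r/m$, so that $r^2=r^+r^--|r_\perp|^2$. Transverse vectors are written
as complex numbers. In components $(+,-,\perp)$, the spectator before and after the
decay, and the quark of $M_3$, have the light-like momenta
\begin{equation}
l=(\omega,\eta,l_\perp),\qquad l'=(ym,\eta',\kappa),\qquad
s=\Big(\bar ym,\frac{|\kappa|^2}{\bar ym},-\kappa\Big),
\end{equation}
with $\bar y=1-y$, $|l_\perp|^2=\omega\eta$ and $|\kappa|^2=ym\eta'$. We count
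$\omega,\eta,|\kappa|$ and the chiral mass $m_0$ as $O(\Lambda)$, and set
\begin{equation}
\ho=\frac{\omega}{m},\qquad \he=\frac{\eta}{m},\qquad w=2v\cdot l=\omega+\eta,\qquad
r_\chi=\frac{2m_0}{m}.
\end{equation}

As in Ref.~\cite{bai}, we keep two-parton states and one exchanged gluon. For the
$B$ meson we use the on-shell projector $\psi(w)(1+\sla v)\gamma_5\sla l$
\cite{bfwy}, with measure $\int_l=\int d\omega\,d\eta\,d(\arg l_\perp)/2\pi$.
The leading distribution amplitude and its inverse moment are
\begin{equation}
\phi_B(\omega)=\omega\int_0^\infty d\eta\,\psi(\omega+\eta),\qquad
\frac1{\lambda_B}=\int_l\psi .
\label{eq:phib}
\end{equation}
The meson $M_3$ has two wave functions, with orbital angular momentum $L_z=0$ and
$|L_z|=1$. We describe them by real functions $W_A(y,|\kappa|)$ and
$W_P(y,|\kappa|)$, whose integrals over $d^2\kappa$ are the twist-2 and twist-3
distribution amplitudes $\phi_3(y)$ and $\phi_p(y)$.

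The emitted meson is treated as collinear, with quark momentum $xq$. Only its
twist-2 amplitude $\phi_2(x)$ couples to the $V-A$ current. We take
$\phi_2(x)=\phi_2(\bar x)$. For the amplitude $C$, where $M_2=\pi^0$, this follows
from charge conjugation. Twist-2 amplitudes vanish linearly at the endpoints, and all
distribution amplitudes have unit normalization.

\subsection{Leading-order spectator amplitude}

We use two-component spinors with $\ang{rt}[tr]=2r\cdot t$ and
\begin{equation}
\ang{rt}=\sqrt{r^+t^+}\,(z_r-z_t),\qquad [tr]=\ang{rt}^*,\qquad
\ang{qr}=[rq]=\sqrt{mr^+},\qquad z_r=\frac{r_\perp}{r^+}.
\label{eq:spin}
\end{equation}
We abbreviate $z=z_l$ and $z'=z_{l'}$. Then $z_s=-z'y/\bar y$.

The weak vertex produces a left-handed quark, which leaves two helicity
configurations. The product of the heavy-to-light current $J$ and the spectator
current $j$ is
\begin{equation}
J^\mu j^\nu=W_A\,\frac{\langle s|\gamma^\mu|l]\,\langle l|\gamma^\nu|l']}{\sqrt{y\bar y}}
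+2m_0W_P\,\frac{\langle s|\gamma^\mu|\beta]\,\langle l'|\gamma^\nu|l]}{\ang{sl'}},
\qquad |\beta]=\sla v|l\rangle .
\label{eq:currents}
\end{equation}
For $\kappa\to0$ this is the trace with the standard projector
$\sla p\gamma_5\phi_3-m_0\gamma_5\,\sla l'\sla s\,\phi_p/(l'\cdot s)$ \cite{bn}.
From Eq.~(\ref{eq:spin}), $[\beta q]=-\sqrt{m\omega}\,z$ and $[\beta l]=-w$.

The gluon carries momentum $k=l-l'$ and is absorbed by the quark or by the antiquark
of $M_2$. The two diagrams have the same color factor, and their sum is
\begin{equation}
\frac1{k^2}\left[
\frac{\langle q|\,\sla j\,(x\sla q-\sla k)\,\sla J\,|q]}{(xq-k)^2+i0}
-\frac{\langle q|\,\sla J\,(\bar x\sla q-\sla k)\,\sla j\,|q]}{(\bar xq-k)^2+i0}\right].
\end{equation}
We replace $x\to\bar x$ in the second term. The eikonal terms, proportional to
$x\,(q\cdot j)(q\cdot J)$, then cancel. What remains is $N/[k^2m^2(d+i0)]$, where
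\begin{equation}
N=\langle q|\,\sla J\,\sla k\,\sla j-\sla j\,\sla k\,\sla J\,|q],\qquad
d=\frac{(xq-k)^2}{m^2}=x(y-\ho)-\ho\,y\,|z-z'|^2 .
\label{eq:Nd}
\end{equation}
The numerator is proportional to
$\epsilon_{\mu\nu\rho\sigma}q^\mu J^\nu k^\rho j^\sigma$. It vanishes for $j\to k$,
so the sum is gauge invariant.

For $J^\mu=\langle s|\gamma^\mu|B]$ and $j^\nu=\langle a|\gamma^\nu|b]$, the Fierz
identity gives
\begin{equation}
N/4=\ang{qs}\,[B|\sla k|a\rangle\,[bq]-\ang{qa}\,[b|\sla k|s\rangle\,[Bq].
\label{eq:fierz}
\end{equation}
We insert $(B,a,b)=(l,l,l')$ and $(\beta,l',l)$ and use $k^2=\ang{ll'}[ll']$.
The results are, respectively,
\begin{equation}
\frac{N}{4k^2}=\ang{qs}[l'q]+m\omega\frac{\ang{ls}}{\ang{ll'}},\qquad
\frac{N}{4k^2\ang{sl'}}=-\frac{\ang{ql'}[\beta q]}{\ang{ll'}}
+\frac{\ang{qs}[\beta l][lq]}{\ang{sl'}[ll']}.
\end{equation}
With Eqs.~(\ref{eq:spin}) and (\ref{eq:currents}), the total is
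$N/k^2=4m^2(W_AK_A+r_\chi W_PK_P)$, where
\begin{equation}
K_A=1+\frac{\ho}{y}\,\frac{z-z_s}{z-z'},\qquad
K_P=\frac{z}{z-z'}-\frac{\bar y\,w}{y\,m\,z'\,(z-z')^*}.
\label{eq:K}
\end{equation}
The spectator contribution to the tree coefficients $\alpha_1$ (for $T$) and
$\alpha_2$ (for $C$) is therefore
\begin{equation}
\alpha_i^{\rm sp}=\frac{4\pi\alpha_s}{27}\,C_i\,\frac{f_Bf_3}{m^2F}\,{\cal H},\qquad
{\cal H}=m\int_l\psi\int dx\,dy\,d^2\kappa\;\phi_2(x)\,
\frac{W_AK_A+r_\chi W_PK_P}{d+i0}.
\label{eq:H}
\end{equation}
Here $F$ is the $B\to M_3$ form factor at $q^2=0$, $f_3$ is the decay constant of
$M_3$, and $C_2$ is the large Wilson coefficient, as in Ref.~\cite{bai}.

The overall constant is fixed by the region $x,y\gg\Lambda/m$. There $d\to xy$, both
kernels average to one, and Eq.~(\ref{eq:H}) becomes the QCDF result \cite{bbns,bn}
\begin{equation}
{\cal H}\to\frac{m}{\lambda_B}\ang{x^{-1}}_2\Big[\ang{y^{-1}}_3+r_\chi X_H\Big],
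\qquad X_H=\int\frac{dy}{y}\,\phi_p(y),
\label{eq:qcdf}
\end{equation}
where $\ang{x^{-1}}_2=\int dx\,\phi_2(x)/x$, and similarly for $M_3$. The relative
sign and size of the twist-3 term were not adjusted, so they check
Eq.~(\ref{eq:K}).

\subsection{The two cuts}

A reflection of the transverse plane conjugates $K_{A,P}$ and leaves $d$ unchanged.
Hence $\im{\cal H}$ is obtained by replacing $1/(d+i0)$ with $-\pi\delta(d)$.
For $\kappa=0$ the condition $d=0$ is the hyperbola
\begin{equation}
(x-\he)(y-\ho)=\ho\he .
\end{equation}
One arm runs along $x=\he$ and the other along $y=\ho$. The same structure holds
for $\kappa\ne0$. Let $\epsilon\sim\Lambda/m$. We divide the curve into three parts.

{\it Cut I: $y>\sqrt\epsilon$.} Here $z'$ is negligible, $K_A\to1$ and
$\delta(d)\to\delta(x-\he)/y$. Since $\phi_2(\he)=O(\epsilon)$, the twist-2 term is
of first order. The twist-3 term has an extra factor $r_\chi$ and is
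$O(\epsilon^2\ln\epsilon)$.

{\it Cut II: $x>\sqrt\epsilon$.} Here $y=\ho\,[1+O(\sqrt\epsilon)]$ and
$\delta(d)\to\delta(y-\ho)/x$. Both $\phi_3(\ho)$ and $r_\chi\phi_p(\ho)$ are
$O(\epsilon)$, so both twists contribute at first order. Since $ym=\omega$, the
kernels become
\begin{equation}
K_A=1+\frac{l_\perp}{l_\perp-\kappa},\qquad
K_P=\frac{l_\perp}{l_\perp-\kappa}-\frac{\omega w}{\kappa\,(l_\perp-\kappa)^*}.
\label{eq:KII}
\end{equation}
Expanding in geometric series gives the azimuthal averages
\begin{equation}
\Big\langle\frac{l_\perp}{l_\perp-\kappa}\Big\rangle=\theta(|l_\perp|-|\kappa|),\qquad
\Big\langle\frac{-1}{\kappa\,(l_\perp-\kappa)^*}\Big\rangle
=\frac{\theta(|\kappa|-|l_\perp|)}{|\kappa|^2}.
\end{equation}

{\it The corner: $x,y<\sqrt\epsilon$.} The integrals $\int dx\,\phi_2/x$ and
$\int dy\,\phi_3/y$ converge, so restricting them to this range costs a factor
$\sqrt\epsilon$. The corner is at most $O(\epsilon^{3/2})$.

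Adding the two cuts and using Eq.~(\ref{eq:phib}), we obtain our main result. At
first order in $1/m$,
\begin{align}
\im{\cal H}&=-\pi m\,(I_1+I_2),\label{eq:main}\\
I_1&=\ang{y^{-1}}_3\int_0^\infty\frac{d\eta}{\eta}\,\phi_B(\eta)\,\phi_2(\he),\\
I_2&=\ang{x^{-1}}_2\int d\omega\,d\eta\,\psi(\omega+\eta)\int d^2\kappa\,
\Big[W_A(\ho,|\kappa|)\,\bar K_A+r_\chi W_P(\ho,|\kappa|)\,\bar K_P\Big],
\label{eq:I2}
\end{align}
where $\eta'=|\kappa|^2/\omega$ and
\begin{equation}
\bar K_A=1+\theta(\eta-\eta'),\qquad
\bar K_P=\theta(\eta-\eta')+\frac{\omega+\eta}{\eta'}\,\theta(\eta'-\eta).
\label{eq:kbar}
\end{equation}
These integrals have no endpoint divergence.

Cut I is the familiar pQCD phase. The pQCD kernel keeps $\eta$ and the transverse
momenta in the propagators but sets $\omega=0$. This moves the second arm to
$y=O(\epsilon^2)$. The pQCD numerator, summed over the two diagrams, is proportional
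to $y$, and that arm then drops out at first order. In Eq.~(\ref{eq:qcdf}) both cuts
are absent.

On cut II the gluon has $k^+=O(\Lambda^2/m)$ and $k^2=-|l_\perp-\kappa|^2$, while
$N$ is independent of $k^-$. The result therefore does not depend on how minus
momenta are assigned to the bound partons. This is not true of the real part of
${\cal H}$ in the endpoint region, for which we claim no improvement.

\subsection{Sign, bounds and a check}

Suppose that $\psi$, $W_A$, $W_P$ and $\phi_2$ are non-negative.
\begin{enumerate}
\item[(1)] Since $\bar K_A\ge1$ and $\bar K_P\ge0$, the two cuts cannot cancel:
\begin{equation}
I_2\ \ge\ \ang{x^{-1}}_2\int_0^\infty\frac{d\omega}{\omega}\,\phi_B(\omega)\,\phi_3(\ho).
\label{eq:bound}
\end{equation}
The right-hand side involves only twist-2 distribution amplitudes, and it equals
$I_1$ when $\phi_2=\phi_3$. The bound holds for every non-negative distribution of
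$\kappa$, however broad.

\item[(2)] Let $\phi_p=1$, and let the distribution of $\eta'=|\kappa|^2/(ym)$ be
independent of $y$ near the endpoint. This is the scaling of a function of the
invariant mass of the two partons. At fixed $w$ the variable $\eta$ is uniform on
$[0,w]$. The average of $\bar K_P$ is then $2-\eta'/w$ for $\eta'<w$, and $w/\eta'$
otherwise. Comparing Eqs.~(\ref{eq:qcdf}) and (\ref{eq:I2}), we find
\begin{equation}
-2\pi\le\im X_H\le0,\qquad \im X_H\to-2\pi\quad\text{as }\kappa\to0,
\label{eq:XH}
\end{equation}
for any shape of $\psi$.

\item[(3)] The sign of cut II does not rely on the on-shell form of the $B$ wave
function. In a general two-parton light-front state, the $|L_z|=1$ component has an
independent real weight $\rho(\omega,|l_\perp|)$. The heavy-quark spinors in
Eq.~(\ref{eq:currents}) become $\sqrt{\ho}\,\big(|p]+\rho z^*|q]\big)$ and
$\sqrt{\ho}\,\big(|q]-\rho z|p]\big)$, with $\rho=1$ the case treated above.
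Equation~(\ref{eq:fierz}) and the same averages give
\begin{equation}
\bar K_A=1+\rho\,\theta(\eta-\eta'),\qquad
\bar K_P=\rho\,\theta(\eta-\eta')+\frac{\omega+\rho\eta}{\eta'}\,\theta(\eta'-\eta).
\end{equation}
Thus Eq.~(\ref{eq:bound}) holds for all $\rho\ge0$.
\end{enumerate}

As a check, take $\kappa=0$ and $\phi_2=\phi_3=\phi=6x\bar x$. The twist-2 cut can
then be integrated without dividing it into regions. With $\tau=y-\ho$,
\begin{align}
\int dx\,dy\,\phi(x)\phi(y)K_A\,\delta(d)
&=36\he\int_{\ho\he/(1-\he)}^{1-\ho}\frac{d\tau}{\tau^3}\,
(1-\ho-\tau)(\tau+2\ho)(\tau+\ho)\big[(1-\he)\tau-\ho\he\big]\nonumber\\
&=3\phi(\he)+6\phi(\ho)+108\,\ho\he\Big(\ln\frac1{\ho\he}-3\Big)
+O(\epsilon^3\ln\epsilon).
\label{eq:check}
\end{align}
The first two terms are cuts I and II, the latter with $\bar K_A=2$. The third is
the leading correction.

\subsection{Closed form}

For numerical work we take $\psi=e^{-w/\lambda_B}/\lambda_B^3$. Near the endpoint
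we use Gaussians in $\kappa$ with the scaling described above,
\begin{equation}
W_A\,d^2\kappa=\phi_3(y)\,e^{-\eta'/\sigma}\frac{d\eta'}{\sigma},\qquad
W_P\,d^2\kappa=e^{-\eta'/\sigma}\frac{\eta'\,d\eta'}{\sigma^2}.
\end{equation}
The extra factor $\eta'\propto|\kappa|^2$ is required for $|L_z|=1$. Define
$u=\lambda_B/(\lambda_B+\sigma)$ and
$\Phi_i=\int_0^{m/\lambda_B}d\xi\,e^{-\xi}\phi_i(\xi\lambda_B/m)$.
The average of $\theta(\eta-\eta')$ is $u$ with the weight $W_A$ and $u^2$ with the
weight $W_P$. The second term of $\bar K_P$ averages to $2u-u^2$. Therefore
\begin{equation}
\lambda_BI_1=\ang{y^{-1}}_3\Phi_2,\qquad
\lambda_BI_2=\ang{x^{-1}}_2\big[(1+u)\Phi_3+2u\,r_\chi\big],\qquad
\im X_H=-2\pi u .
\label{eq:closed}
\end{equation}

We fix $u$ by requiring the light-front overlap \cite{overlap} of the same wave
functions to reproduce $F$. With the measure $dy\,d^2\kappa/16\pi^3$, the $L_z=0$
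wave functions are $16\pi^3f_3W_A/(2\sqrt6)$ and $16\pi^2f_Bm\,\psi/(2\sqrt6)$.
Contracting both currents in Eq.~(\ref{eq:currents}) with $q$ at $l'=l$ shows that
$W_P$ enters with relative weight $r_\chi\bar y\simeq r_\chi$. Hence
\begin{equation}
F=\frac{2\pi^2}{3}f_Bf_3\int d\omega\,d^2\kappa\,\psi(\omega+\eta')\,
\big[W_A+r_\chi W_P\big]
=\frac{2\pi^2f_Bf_3}{3\lambda_B^2}\big[u\,\Phi_3+u^2r_\chi\big].
\label{eq:F}
\end{equation}
No nonleptonic decay data enter the determination of $\im{\cal H}$.

\section{Numerical Results and Discussions}

We use the following rounded inputs, with dimensionful quantities in GeV:
\begin{gather}
m=5.28,\quad f_B=0.19,\quad f_K=0.156,\quad f_\pi=0.13,\quad \lambda_B=0.40,
\quad m_0^K=1.6,\quad m_0^\pi=1.4,\nonumber\\
F^{BK}=0.33,\quad F^{B\pi}=0.25,\quad a_1^K=0.06,\quad a_2^\pi=a_2^K=0.15 .
\end{gather}
The typical gluon virtuality on the cuts is between $0.5$ and $1.5$~GeV$^2$. We
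therefore take $\alpha_s=0.45$, $C_2=1.25$ and $C_1=-0.5$, appropriate to a scale of
1~GeV \cite{bbl}.

The twist-2 amplitudes are
$\phi(y)=6y\bar y\,[1+3a_1(1-2y)+6a_2(1-5y\bar y)]$. With $\epsilon=\lambda_B/m$,
one has $\ang{y^{-1}}=3(1+a_1+a_2)$ and, up to exponentially small terms,
\begin{equation}
\Phi=6(\epsilon-2\epsilon^2)+18a_1(\epsilon-6\epsilon^2+12\epsilon^3)
+36a_2(\epsilon-12\epsilon^2+60\epsilon^3-120\epsilon^4).
\end{equation}
When the kaon is the emitted meson we neglect $a_1^K$. Table~\ref{tab:cuts} follows
from Eqs.~(\ref{eq:H}), (\ref{eq:closed}) and (\ref{eq:F}) by elementary arithmetic.

\begin{table}[tb]
\caption{The two cuts and their contributions to the tree coefficients.}
\label{tab:cuts}
\begin{tabular}{l|cccc|cc|cc}\hline\hline
 & $\Phi_2$ & $\Phi_3$ & $r_\chi$ & $u$ & $\lambda_BI_1$ & $\lambda_BI_2$
 & $\im\alpha^{\rm sp}$ (I) & $\im\alpha^{\rm sp}$ (II)\\ \hline
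$\alpha_2$: $M_2=\pi$, $M_3=K$ & 0.542 & 0.593 & 0.606 & 0.34 & 1.97 & 4.16 & $-0.069$ & $-0.145$\\
$\alpha_1$: $M_2=K$, $M_3=\pi$ & 0.542 & 0.542 & 0.530 & 0.34 & 1.87 & 3.75 & $+0.029$ & $+0.058$\\
\hline\hline
\end{tabular}
\end{table}

We add these terms to the NNLO central values $\alpha_1=1.000+0.011i$ and
$\alpha_2=0.240-0.077i$ \cite{bhl}. Those values were obtained for $\pi\pi$, and we
neglect $SU(3)$ breaking in them. Their phases come from hard loops at leading power,
so there is no double counting. The ratio of the tree amplitudes is
\begin{equation}
\zeta\equiv\frac CT=\frac{f_\pi F^{BK}}{f_KF^{B\pi}}\,\frac{\alpha_2}{\alpha_1}
=1.10\,\frac{\alpha_2}{\alpha_1}.
\end{equation}

We take the penguin amplitude $P$ from data and use the electroweak-penguin relations
of Ref.~\cite{ewp}, with $\delta_{EW}=0.65$. With $t=T/P$, and up to overall signs,
the amplitudes are
\begin{align}
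{\cal A}(\bar K^0\pi^-)&=P,&
\sqrt2{\cal A}(K^-\pi^0)&=P\,[1+(e^{-i\gamma}-\delta_{EW})(1+\zeta)t],\nonumber\\
{\cal A}(K^-\pi^+)&=P\,[1+(e^{-i\gamma}-\delta_{EW}\zeta)t],&
\sqrt2{\cal A}(\bar K^0\pi^0)&=P\,[1-(e^{-i\gamma}\zeta-\delta_{EW})t].
\label{eq:amps}
\end{align}
We have dropped tree annihilation and the up-quark penguin. The latter is common to
the four modes and cancels in $\Delta\acp$ at first order. Let $R_{+-}$, $R_{+0}$ and
$R_{00}$ be the CP-averaged squares of the brackets for $K^+\pi^-$, $K^+\pi^0$ and
$K^0\pi^0$. Then
\begin{align}
R_{+-}\,\acp(K^+\pi^-)&=2\sin\gamma\,\big[\im t+\delta_{EW}|t|^2\,\im\zeta\big],\nonumber\\
R_{+0}\,\acp(K^+\pi^0)&=2\sin\gamma\;\im[(1+\zeta)t],\nonumber\\
R_{00}\,\acp(K^0\pi^0)&=-2\sin\gamma\,\big[\im(\zeta t)+\delta_{EW}|t|^2\,\im\zeta\big].
\label{eq:acp}
\end{align}

The modulus of $t$ follows from
\begin{equation}
|t|^2=\frac{\tau_{B^+}G_F^2\,|V_{ub}V_{us}|^2\,m^3\,(f_KF^{B\pi})^2\,|\alpha_1|^2}
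{32\pi\,Br(K^0\pi^+)} .
\end{equation}
With $|V_{ub}V_{us}|=8.4\times10^{-4}$, $\tau_{B^+}=1.64$~ps and
$Br(K^0\pi^+)=23.9\times10^{-6}$, this gives $|t|=0.15$. We use $\gamma=66^\circ$
and the measured values $\acp(K^+\pi^-)=-0.083$ and
$(R_{+-},R_{+0},R_{00})=(0.89,1.10,0.92)$ \cite{pdg,fang}. The first line of
Eq.~(\ref{eq:acp}) then fixes $\im t$, and we choose ${\rm Re}\,t<0$, as
factorization requires. The other two lines are predictions and are listed in
Table~\ref{tab:acp}.

\begin{table}[tb]
\caption{The ratio $C/T$ and the direct CP asymmetries (in units of $10^{-2}$).
The column ``Minimal'' uses the lower bound (\ref{eq:bound}) for cut II.}
\label{tab:acp}
\begin{tabular}{l|c|c|c|c|c}\hline\hline
 & NNLO & $+$Cut I & Minimal & Both cuts & Data \cite{pdg}\\ \hline
${\rm Re}\,\zeta$ & $0.263$ & $0.257$ & $0.246$ & $0.231$ & \\
$\im\zeta$ & $-0.088$ & $-0.171$ & $-0.256$ & $-0.343$ & \\ \hline
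$\acp(K^+\pi^0)$ & $-6.1$ & $-3.8$ & $-1.4$ & $+1.1$ & $2.7\pm1.2$\\
$\acp(K^0\pi^0)$ & $-0.2$ & $-2.5$ & $-4.9$ & $-7.3$ & $0\pm8$\\
$\Delta\acp$ & $2.2$ & $4.5$ & $6.9$ & $9.4$ & $11.0\pm1.2$\\
\hline\hline
\end{tabular}
\end{table}

We make the following observations.
\begin{enumerate}
\item
Without the cuts we recover $\Delta\acp\simeq2\%$, as in Ref.~\cite{bbhl}. The cuts
add $7.2\times10^{-2}$, with the sign required by the data. That sign follows from
Eq.~(\ref{eq:kbar}) and was not chosen.

\item
Cut II alone shifts $\acp(K^+\pi^0)$ by $4.9\times10^{-2}$, and by
$2.4\times10^{-2}$ in the minimal case. Both shifts exceed the full error
$2.0\times10^{-2}$ quoted in Ref.~\cite{bai}. The agreement with data found there
thus rests on an incomplete LO phase. We have not recomputed the Sudakov-weighted
integrals of that work.

\item
The rates are hardly affected. Equation~(\ref{eq:amps}) gives
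$(R_{+-},R_{+0},R_{00})=(0.96,1.12,0.85)$ without the cuts and $(0.96,1.13,0.86)$
with them. The remaining differences from the measured ratios are not addressed by
this mechanism.

\item
Once $u$ is fixed by Eq.~(\ref{eq:F}), varying $\lambda_B$ from $0.3$ to $0.5$~GeV
changes $\im\alpha_2^{\rm sp}$ by only about $3\%$. The larger relative uncertainties
are $33\%$ from $\alpha_s=0.45\pm0.15$, about $15\%$ from $0.2<u<0.5$, and $10\%$
from a change of $0.05$ in $a_2^{\pi,K}$. The third term of Eq.~(\ref{eq:check}),
averaged with $\psi$, is a $+23\%$ correction to the first two, so we allow $30\%$
for higher powers. In quadrature these give about $50\%$.

\item
The other inputs matter less. Varying ${\rm Re}\,\alpha_2$ from $0.11$ to $0.46$
changes $\Delta\acp$ by less than $0.8\times10^{-2}$. A shift of $0.04$ in the
leading-power $\im\alpha_2$ changes it by about $1.2\times10^{-2}$. Even setting
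$\delta_{EW}=0$ lowers it by only $1.1\times10^{-2}$.

\item
Equation~(\ref{eq:main}) is a result at order $\alpha_s$ for two-parton states, not
an all-order factorization theorem. The gluon on cut II is soft, so further exchanges
and higher Fock states are not parametrically suppressed as $m\to\infty$. The numbers
in the tables are therefore estimates, and their errors have no statistical meaning.

\item
A phase of similar size should be expected for longitudinal vector mesons, which we
have not analyzed. The small measured $B^0\to\rho^0\rho^0$ rate suggests
$|C/T|\approx0.2$ in that system, against $0.4$ here. Our calculation does not
explain this difference, and the $\rho\rho$ modes may limit the effective coupling on
cut II.
\end{enumerate}

In summary, we have calculated the absorptive part of the LO spectator diagrams at
first order in $1/m_B$, with the following conclusions.
\begin{enumerate}
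\item
The pQCD and QCDF amplitudes omit a cut, given by Eqs.~(\ref{eq:I2}) and
(\ref{eq:kbar}). For non-negative wave functions its sign is fixed and it obeys the
bound (\ref{eq:bound}). It also determines $\im X_H$, Eq.~(\ref{eq:XH}).

\item
With no parameter fitted to $\acp(K^+\pi^0)$, we estimate
\begin{equation}
\acp(K^+\pi^0)=(1\pm4)\%,\qquad \Delta\acp=(9\pm4)\%,\qquad
\acp(K^0\pi^0)=(-7\pm4)\% .
\end{equation}
The first two agree with the data. The third can be tested at Belle II.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{pdg} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110},
030001 (2024).
\bibitem{fang} W.-S.~Fang, T.~Huber, X.-Q.~Li, E.~Malami and
G.~Tetlalmatzi-Xolocotzi, arXiv:2604.19612.
\bibitem{bai} W.~Bai, M.~Liu, Y.-Y.~Fan, W.-F.~Wang, S.~Cheng and Z.-J.~Xiao,
arXiv:1305.6103.
\bibitem{lms} H.-n.~Li, S.~Mishima and A.~I.~Sanda, Phys. Rev. D {\bf 72}, 114005
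(2005).
\bibitem{chai} J.~Chai {\it et al.}, arXiv:2207.04190.
\bibitem{bbns} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda, Nucl. Phys. B
{\bf 606}, 245 (2001).
\bibitem{bn} M.~Beneke and M.~Neubert, Nucl. Phys. B {\bf 675}, 333 (2003).
\bibitem{bbhl} G.~Bell, M.~Beneke, T.~Huber and X.-Q.~Li, arXiv:1507.03700, Table 1.
\bibitem{chang14} Q.~Chang, J.~Sun, Y.~Yang and X.~Li, arXiv:1409.1322.
\bibitem{glauber} H.-n.~Li and S.~Mishima, arXiv:0901.1272 and arXiv:1407.7647;
X.~Liu, H.-n.~Li and Z.-J.~Xiao, Phys. Rev. D {\bf 93}, 014024 (2016).
\bibitem{chang08} Q.~Chang, X.-Q.~Li and Y.-D.~Yang, arXiv:0807.4295.
\bibitem{lsww} C.-D.~L\"u, Y.-L.~Shen, C.~Wang and Y.-M.~Wang, arXiv:2202.08073.
\bibitem{ssa} J.~Qiu and G.~Sterman, Phys. Rev. Lett. {\bf 67}, 2264 (1991);
S.~J.~Brodsky, D.~S.~Hwang and I.~Schmidt, Phys. Lett. B {\bf 530}, 99 (2002);
M.~Burkardt, Phys. Rev. D {\bf 69}, 057501 (2004).
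\bibitem{bbns00} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda, Nucl. Phys.
B {\bf 591}, 313 (2000).
\bibitem{bfwy} G.~Bell, T.~Feldmann, Y.-M.~Wang and M.~W.~Y.~Yip, JHEP {\bf 11}, 191
(2013).
\bibitem{overlap} G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980);
S.~J.~Brodsky and D.~S.~Hwang, Nucl. Phys. B {\bf 543}, 239 (1999).
\bibitem{bbl} G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, Rev. Mod. Phys.
{\bf 68}, 1125 (1996).
\bibitem{bhl} M.~Beneke, T.~Huber and X.-Q.~Li, Nucl. Phys. B {\bf 832}, 109 (2010).
\bibitem{ewp} M.~Neubert and J.~L.~Rosner, Phys. Lett. B {\bf 441}, 403 (1998);
M.~Gronau, D.~Pirjol and T.-M.~Yan, Phys. Rev. D {\bf 60}, 034021 (1999).
\end{thebibliography}

\end{document}
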